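\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}
\setlist[enumerate]{label=(\roman*),topsep=1ex,itemsep=0ex}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\ue}{\overline{e}}
\newcommand{\lo}{\underline{e}}
\newcommand{\umu}{\overline{\mu}}
\newcommand{\lmu}{\underline{\mu}}

\title{\bf Sharp Sensitivity Analysis for Low-Entropy Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unmeasured confounder that carries little information should not be able to create much bias. This idea has been formalized by bounding the Shannon entropy of the confounder by a sensitivity parameter $\theta$. The constraint is not convex, and existing methods relax it to a constraint on mutual information, leaving the sharp causal bounds unknown. In this paper, we derive them. For a binary exposure and an arbitrary outcome, we first find the exact identified set for the two potential outcome distributions. We then reduce the sharp bounds on the average causal effect to a one-dimensional maximization, and to a comparison of four numbers when the outcome is binary. The largest bias is of order $\theta/\log(1/\theta)$, whereas the existing bounds allow bias of order $\sqrt{\theta}$. The analysis extends to any restriction on the marginal distribution of the confounder, to bounds on the propensity score, and to observed covariates. For an exposure with $m$ levels, we show that general contrasts are NP-hard to bound sharply, and that the known limit of $2^m-1$ latent levels is attained for every $m$.
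\end{abstract}

\section{Introduction}

Causal conclusions from observational studies are vulnerable to unmeasured confounding. Most sensitivity analyses ask the investigator to bound how strongly the confounder is associated with the exposure or the outcome \citep{cornfield,tan,ding}. These associations can be hard to judge, since the confounder is never recorded together with either variable. Its marginal distribution may be easier to judge. For example, a registry may show that a suspected confounder is an uncommon condition with an unknown number of subtypes.

\citet{jiang23} proposed to express such knowledge as an upper bound $\theta$ on the entropy of the confounder, a model they called weak confounding. They noted that the resulting feasible set is not convex. They therefore retained only one of its consequences, that the mutual information between the exposure and a potential outcome is at most $\theta$, and computed valid bounds by convex programming. Entropy bounds have also been used for causal discovery \citep{kocaoglu} and with instrumental variables \citep{jiang24}. The underlying optimization is related to the common entropy of \citet{kumar}, which is NP-hard to compute \citep{bruno}. To our knowledge, the sharp bounds on the average causal effect under weak confounding have remained unknown, even for a binary exposure and a binary outcome.

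In this paper, we solve this problem for a binary exposure and any bounded outcome. We first replace an arbitrary confounder by one with three classes: always exposed, never exposed, and mixed. This gives a formula for the least entropy compatible with any pair of potential outcome distributions, and hence the exact identified set. We then obtain explicit sharp bounds on causal contrasts. The ratio of the width of the existing bounds to the width of the sharp bounds tends to infinity as $\theta\to0$. In the example of Section \ref{sec:ill}, the existing bounds lose the sign of the effect at $0.03$ bits, whereas the sign is in fact identified up to $0.65$ bits.

We then consider three extensions. The first allows any restriction on the marginal distribution of the confounder, together with bounds on the propensity score. The second adjusts for observed covariates. The third allows a categorical exposure, and includes sharp bounds on every interventional probability in the original setting of \citet{jiang23}.

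Our analysis is closest to \citet{kumar}. They showed that a minimum-entropy variable separating an $m$-valued variable from another finite variable needs at most $2^m-1$ levels. They proved this limit tight for $m=2$, and computed the common entropy of a $2\times2$ table. Our reduction refines theirs by keeping the probabilities of the levels fixed, so that it applies to constraints other than entropy. We also extend their formula to an arbitrary second variable, and their tightness result to every $m$. When the distribution of the confounder is known, \citet{lipearl} gave bounds by nonlinear programming and \citet{zhang} gave sharp bounds for discrete data. \citet{bonvini} instead bounded the proportion of confounded units, and \citet{duarte} removed their independence restrictions for binary data. Pooling confounder levels and using concavity to concentrate a small latent class on one cell are techniques that \citet{kundu} applied to stratum-specific odds ratios. Our trimmed means are of the type in \citet{horowitz}.

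The paper is organized as follows. Section \ref{sec:frame} describes the model. Section \ref{sec:set} derives the identified set, and Section \ref{sec:ate} derives the sharp bounds. Section \ref{sec:comb} allows more general constraints on the confounder. Section \ref{sec:ext} treats covariates and categorical exposures. Sections \ref{sec:prac} and \ref{sec:ill} discuss implementation and a numerical example, and Section \ref{sec:con} concludes. Proofs are in the supplementary material.

\section{Framework, Notation, and Assumptions}\label{sec:frame}

\subsection{Potential outcomes and causal estimands}

Let $Z\in\{0,1\}$ be the exposure, with $\pi=\P(Z=1)\in(0,1)$. Let $Y(0)$ and $Y(1)$ be the potential outcomes and $Y=Y(Z)$ the observed outcome. The distribution of $(Z,Y)$ is treated as known until Section \ref{sec:prac}. Outcomes take values in $[0,1]$, after rescaling if necessary, except in Section \ref{sec:set}, where the outcome space is arbitrary. Write
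\[
\mu_z=\E\{Y(z)\},\qquad \tau=\mu_1-\mu_0,\qquad \tau_{\obs}=\E(Y\mid Z=1)-\E(Y\mid Z=0).
\]
Our main estimand is the average causal effect $\tau$.

\subsection{Low-entropy confounding}

Let $U$ be an unmeasured confounder with finitely or countably many levels. Write $w_u=\P(U=u)>0$, and let $e(u)=\P(Z=1\mid U=u)\in[0,1]$ be the propensity score. The entropy of $U$ is $H(U)=-\sum_u w_u\log w_u$, with natural logarithms.

\begin{assumption}\label{a:ign}
$Z\ind Y(z)\mid U$ for each exposure level $z$.
\end{assumption}

\begin{assumption}\label{a:ent}
$H(U)\le\theta$ for a given $\theta\ge0$.
\end{assumption}

Let $h(\alpha,\beta)$ be the entropy of the probability vector $(\alpha,\beta,1-\alpha-\beta)$, and let $h(\alpha)=h(\alpha,0)$. Throughout, $\delta$ is the solution of
\begin{equation}\label{eq:delta}
h(\delta)=\min\{\theta,\log2\},\qquad 0\le\delta\le1/2 .
\end{equation}
For $\theta\le\log 2$, it is the prevalence of a binary confounder with entropy $\theta$.

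\begin{remark}
We call an upper bound sharp if it is the supremum of the estimand over all distributions of $(Z,Y(0),Y(1),U)$ that satisfy the stated assumptions and reproduce the distribution of $(Z,Y)$. In all our extremal constructions, the exposure is independent of the whole vector of potential outcomes given $U$, and binary outcomes remain binary. The bounds are therefore also sharp in the structural model of \citet{jiang23}.
\end{remark}

\section{The identified set under low-entropy confounding}\label{sec:set}

\subsection{Reduction to three latent classes}

Assumption \ref{a:ent} does not limit the number of levels of $U$. The following proposition shows that three are enough.

\begin{proposition}\label{p:three}
Under Assumption \ref{a:ign}, there is a random variable $U^*$, defined jointly with $(Z,Y(0),Y(1))$, such that:
\begin{enumerate}
\item Assumption \ref{a:ign} holds with $U^*$ in place of $U$;
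\item $U^*$ has at most three levels: an \emph{exposed class} with propensity score $1$, an \emph{unexposed class} with propensity score $0$, and a \emph{mixed class} with propensity score in $(0,1)$;
\item the distribution of $U^*$ is obtained from that of $U$ by merging levels, with at most one level assigned to the mixed class.
\end{enumerate}
\end{proposition}

The idea is as follows. If two levels have propensity scores in $(0,1)$, we move the scores apart while keeping both the probabilities of the levels and the average score fixed. The old confounder is then a noisy version of the new one, so the new one still satisfies Assumption \ref{a:ign}. Once at most one score lies in $(0,1)$, we merge levels with equal scores. In general, $U^*$ is not a function of $U$.

Let $\alpha$ and $\beta$ be the probabilities of the exposed and unexposed classes. Merging levels cannot increase entropy, so Assumption \ref{a:ent} places $(\alpha,\beta)$ in
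\[
\mathcal D_\theta=\{(\alpha,\beta)\in[0,\pi]\times[0,1-\pi]:\ h(\alpha,\beta)\le\theta\}.
\]

\subsection{The identified set for the potential outcome distributions}

Consider candidate distributions $P_0$ and $P_1$ for $Y(0)$ and $Y(1)$. They must satisfy
\begin{equation}\label{eq:dom}
P_z(B)\ge\P(Y\in B,Z=z)\quad\text{for all measurable $B$ and $z=0,1$.}
\end{equation}
Together with the data, $P_z$ determines $p_z(y)=\P\{Z=1\mid Y(z)=y\}$. Specifically, $p_1$ is the density of $\P(Y\in\cdot\,,Z=1)$ with respect to $P_1$, and $1-p_0$ is the density of $\P(Y\in\cdot\,,Z=0)$ with respect to $P_0$. For $0<r<1$, define
\[
\gamma(r)=\min_{z=0,1}\int\min\Big\{\frac{p_z}{r},\ \frac{1-p_z}{1-r}\Big\}\,dP_z .
\]
This is the largest possible probability of a mixed class with propensity score $r$.

\begin{theorem}\label{t:set}
A pair $(P_0,P_1)$ is compatible with the observed data and Assumptions \ref{a:ign} and \ref{a:ent} if and only if \eqref{eq:dom} holds and $\theta\ge\theta^*(P_0,P_1)$, where
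\[
\theta^*(P_0,P_1)=\min\Big\{h(\pi),\ \inf_{0<r<1}h\big(\pi-r\gamma(r),\ 1-\pi-(1-r)\gamma(r)\big)\Big\}.
\]
\end{theorem}

Theorem \ref{t:set} has two immediate consequences. First, Assumption \ref{a:ent} can be informative only if $\theta<h(\pi)$, that is, only if the confounder has less entropy than the exposure. Second, if $P_0$ and $P_1$ both equal the distribution of $Y$, then each $(Z,Y(z))$ is distributed as $(Z,Y)$. In that case $\theta^*$ is the least entropy of a variable $U$ with $Z\ind Y\mid U$. It is thus the common entropy of a binary variable and an arbitrary variable, and the exact amount of confounding needed to reconcile the data with no effect on any unit.

\section{Sensitivity analysis for the average causal effect}\label{sec:ate}

\subsection{Sharp bounds for a general outcome}

Let $\pi_z=\P(Z=z)$. For $0<s<\pi_z$, let $q_z(s)$ be the $(s/\pi_z)$-quantile of $Y$ given $Z=z$, and let $M_z[a,b]$ be the average of $q_z$ over $[a,b]$. Define the trimmed means
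\[
m_1(\alpha)=M_1[\alpha,\pi],\qquad m_0(\beta)=M_0[0,1-\pi-\beta],
\]
with $m_1(\pi)=1$ and $m_0(1-\pi)=0$. The first discards the exposed units with the lowest outcomes, and the second discards the unexposed units with the highest outcomes. Define
\begin{equation}\label{eq:mu}
\begin{aligned}
\umu_1(\alpha,\beta)&=\E(ZY)+\beta+(1-\pi-\beta)\,m_1(\alpha),\\
\lmu_0(\alpha,\beta)&=\E\{(1-Z)Y\}+(\pi-\alpha)\,m_0(\beta),
\end{aligned}
\end{equation}
and $F=\umu_1-\lmu_0$. Both $\umu_1$ and $-\lmu_0$ are nondecreasing in each argument. Moreover, $F(0,0)=\tau_{\obs}$, and $F(\pi,1-\pi)$ is the assumption-free bound of \citet{manski}.

When $\theta<h(\pi)$ and $0\le\alpha\le\delta$, let $g(\alpha)$ be the unique $\beta\in[0,\delta-\alpha]$ with $h(\alpha,\beta)=\theta$.

\begin{theorem}\label{t:ate}
Under Assumptions \ref{a:ign} and \ref{a:ent}, the sharp upper bound on $\tau$ is
\begin{equation}\label{eq:sharp}
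\max_{0\le\alpha\le\delta}F\big(\alpha,g(\alpha)\big)
\end{equation}
if $\theta<h(\pi)$, and $F(\pi,1-\pi)$ otherwise. The same holds for $\mu_1$ with $\umu_1$ in place of $F$. The bounds are attained, and the sharp lower bounds follow by applying them to $1-Y$.
\end{theorem}

In the worst case, the confounder moves exposed units with low outcomes into the exposed class, and unexposed units with high outcomes into the unexposed class. The maximum in \eqref{eq:sharp} is easy to certify. Since $g$ is decreasing, on any grid $0=\alpha_0<\dots<\alpha_n=\delta$ it lies between $\max_iF(\alpha_i,g(\alpha_i))$ and $\max_iF(\alpha_{i+1},g(\alpha_i))$.

\begin{remark}
For each $(\alpha,\beta)$, one distribution attains both expressions in \eqref{eq:mu}. Applying the same argument to $\I(Y>y)$ shows that this distribution also maximizes $\P\{Y(1)>y\}$ and minimizes $\P\{Y(0)>y\}$ for every $y$. Hence the same one-dimensional search gives sharp bounds on the causal risk ratio, the marginal causal odds ratio, and differences in quantiles.
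\end{remark}

\subsection{Explicit bounds for a discrete outcome}

For a discrete outcome, only finitely many points need to be compared. For a binary outcome, write $\pi_{zy}=\P(Z=z,Y=y)$ and $(x)_+=\max\{x,0\}$.

\begin{theorem}\label{t:closed}
Suppose that Assumptions \ref{a:ign} and \ref{a:ent} hold with $\theta<h(\pi)$.
\begin{enumerate}
\item If $Y$ takes finitely many values, the maximum in \eqref{eq:sharp} is attained at a point $(\alpha,\beta)=(\alpha,g(\alpha))$ with $\alpha=\P(Z=1,Y<y)$ or $\beta=\P(Z=0,Y>y)$ for some $y$.
\item If $Y$ is binary, the sharp upper bound on $\tau$ is the largest value of
\[
F(\alpha,\beta)=1-\pi_{10}-\pi_{01}-\frac{1-\pi-\beta}{\pi-\alpha}(\pi_{10}-\alpha)_+-\frac{\pi-\alpha}{1-\pi-\beta}(\pi_{01}-\beta)_+
\]
at the points $(\delta,0)$, $(0,\delta)$, $(\pi_{10},g(\pi_{10}))$ and $(g(\pi_{01}),\pi_{01})$. The third point is omitted if $\pi_{10}>\delta$, and the fourth if $\pi_{01}>\delta$.
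\item If $Y$ is binary, the sharp upper bound on $\mu_1$ is
\[
1-\pi_{10}-\min\Big\{\frac{(1-\pi)(\pi_{10}-\delta)_+}{\pi-\delta},\ \frac{(1-\pi-\delta)\,\pi_{10}}{\pi}\Big\}.
\]
\end{enumerate}
\end{theorem}

Part (iii) is attained by a binary confounder, and can also be obtained by inverting the $2\times2$ formula of \citet{kumar}. For $\tau$, binary confounders are not enough. Take $\pi=1/2$, $\pi_{10}=\pi_{01}=0.05$ and $\theta=h(0.05,0.05)<h(\pi)$. The sharp bound is $F(0.05,0.05)=0.9$. By Proposition \ref{p:three}, a binary confounder satisfying Assumption \ref{a:ent} has $\alpha=0$ or $\beta=0$, and $F<0.9$ at all such points of $\mathcal D_\theta$.

\subsection{Comparison with the bounds based on mutual information}

For a binary outcome, the upper bound of \citet[Theorem 3.2]{jiang23} is the largest $\mu_1$ compatible with the data and with $I\{Z;Y(1)\}\le\theta$, where $I$ denotes mutual information. Denote it by $\mu_1^{\mathrm{MI}}$, and denote the sharp upper bound by $\mu_1^{\mathrm{sharp}}$.

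\begin{proposition}\label{p:comp}
\begin{enumerate}
\item Under Assumptions \ref{a:ign} and \ref{a:ent}, $|\tau-\tau_{\obs}|\le\delta/\min\{\pi,1-\pi\}$. For every $\pi$ and $\theta<h(\pi)$, equality is attained for some binary outcome.
\item Let $Y$ be binary with $p=\P(Y=1\mid Z=1)\in(0,1)$. Then $\mu_1^{\mathrm{sharp}}<\mu_1^{\mathrm{MI}}$ whenever $\theta>0$ and $\mu_1^{\mathrm{sharp}}$ is below the assumption-free bound $1-\pi_{10}$. As $\theta\to0$,
\[
\mu_1^{\mathrm{sharp}}-p\sim\max\Big\{\frac{(1-\pi)p}{\pi},1-p\Big\}\frac{\theta}{\log(1/\theta)},
\qquad
\mu_1^{\mathrm{MI}}-p\sim\sqrt{\frac{2p(1-p)(1-\pi)\,\theta}{\pi}}.
\]
\end{enumerate}
\end{proposition}

Part (i) gives an analogue of the Cornfield condition. A confounder can reduce the observed association to $\tau=0$ only if
\[
H(U)\ge h\big(|\tau_{\obs}|\min\{\pi,1-\pi\}\big).
\]
The gap in part (ii) has a simple source. A variable that changes every unit's propensity score slightly has little mutual information with $Z$, but it can have large entropy. A variable with small entropy must be constant on most of the population.

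\section{Sensitivity analysis with general constraints on the confounder}\label{sec:comb}

The reduction behind Proposition \ref{p:three} uses no property of entropy. We can therefore replace Assumption \ref{a:ent} by any restriction on the distribution of $U$, and we can also restrict its association with the exposure.

\begin{assumption}\label{a:W}
The distribution of $U$ belongs to a given nonempty set $\mathcal W$ of finite or countable probability vectors.
\end{assumption}

\begin{assumption}\label{a:prop}
For given $0\le\lo<\pi<\ue\le1$, we have $\lo\le e(u)\le\ue$ for all $u$.
\end{assumption}

Assumption \ref{a:prop} includes the marginal sensitivity model of \citet{tan}, for which \citet{dorn} derived sharp bounds. Let $\rho=(\pi-\lo)/(\ue-\lo)$. Let $\mathcal D(\mathcal W)$ consist of the pairs $(\alpha,\beta)\in[0,\rho]\times[0,1-\rho]$ of the form
\[
\alpha=\sum_{u\in S}w_u,\qquad\beta=\sum_{u\in T}w_u,
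\]
where $w\in\mathcal W$, and $S$ and $T$ are disjoint sets of levels that together omit at most one level. With $\gamma=1-\alpha-\beta$, define
\begin{align*}
\widetilde F(\alpha,\beta)={}&\alpha M_1[0,\alpha\ue]+\gamma M_1[\alpha\ue,\pi_1-\beta\lo]+\beta M_1[\pi_1-\beta\lo,\pi_1]\\
&-\alpha M_0[0,\alpha(1-\ue)]-\gamma M_0[\alpha(1-\ue),\pi_0-\beta(1-\lo)]-\beta M_0[\pi_0-\beta(1-\lo),\pi_0].
\end{align*}
On an interval of length zero, set $M_1=1$ and $M_0=0$. When $(\lo,\ue)=(0,1)$, we have $\widetilde F=F$.

\begin{theorem}\label{t:comb}
Under Assumptions \ref{a:ign}, \ref{a:W} and \ref{a:prop}, the sharp upper bound on $\tau$ is the supremum of $\widetilde F$ over $\mathcal D(\mathcal W)$.
\end{theorem}

If $\mathcal W$ is defined by Assumption \ref{a:ent}, then $\mathcal D(\mathcal W)$ is $\mathcal D_\theta$ with $\pi$ replaced by $\rho$. If $\mathcal W$ contains a single distribution with finitely many levels, then $\mathcal D(\mathcal W)$ is finite. Theorem \ref{t:comb} then solves the problem studied by \citet{lipearl} and \citet{zhang} for any bounded outcome, with or without bounds on the propensity score.

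\section{Extensions to observed covariates and categorical exposures}\label{sec:ext}

\subsection{Observed covariates}

Let $C\in\mathbb R^d$ be observed covariates, with $\pi(c)=\P(Z=1\mid C=c)\in(0,1)$. The previous results apply within each covariate stratum. It is more convenient, however, to specify one bound on the entropy that remains after adjustment.

\begin{assumption}\label{a:cov}
$Z\ind Y(z)\mid U,C$ for $z=0,1$, and $H(U\mid C)\le\theta$ for a given $\theta>0$.
\end{assumption}

Assumption \ref{a:cov} allows the confounding to be strong in some strata and absent in others. Let $F_c$ and $\pi_{zy\mid c}$ denote $F$ and $\pi_{zy}$ computed given $C=c$, and define
\[
\Psi_\lambda(c)=\sup\{F_c(\alpha,\beta)-\lambda h(\alpha,\beta):\ 0\le\alpha\le\pi(c),\ 0\le\beta\le1-\pi(c)\}.
\]

\begin{theorem}\label{t:cov}
Under Assumption \ref{a:cov},
\[
\tau\le\inf_{\lambda\ge0}\big[\lambda\theta+\E\{\Psi_\lambda(C)\}\big].
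\]
The bound is sharp if the distribution of $C$ has no atoms. If $Y$ is binary, the supremum defining $\Psi_\lambda(c)$ is attained at one of the five points
\[
(0,0),\quad(\pi_{10\mid c},0),\quad(0,\pi_{01\mid c}),\quad(\pi_{10\mid c},\pi_{01\mid c}),\quad(\pi(c),1-\pi(c)).
\]
\end{theorem}

For a binary outcome and continuous covariates, the sharp bound is therefore the minimum of an explicit convex function of one variable.

\subsection{Categorical exposures}

We return to the setting without covariates. Let $Z\in\{1,\dots,m\}$, with $\pi_z=\P(Z=z)>0$ and $e_z(u)=\P(Z=z\mid U=u)$. Consider the estimand $\psi=\sum_z\nu_z\mu_z$ with $\nu_z\ge0$. A negative weight is handled by replacing $Y(z)$ with $1-Y(z)$.

Suppose that $U$ has finitely many levels. For each $z$, divide $[0,\pi_z]$ into consecutive intervals $I_{zu}$ of lengths $w_ue_z(u)$, arranged from left to right in decreasing order of $e_z(u)$. Define
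\begin{equation}\label{eq:V}
V_z(w,e)=\sum_uw_u\,M_z[I_{zu}],
\end{equation}
where $M_z[I_{zu}]$ is the average of $q_z$ over $I_{zu}$, and equals $1$ if $I_{zu}$ has length zero.

\begin{theorem}\label{t:cat}
Suppose that Assumptions \ref{a:ign} and \ref{a:ent} hold.
\begin{enumerate}
\item The sharp bounds on $\mu_z$ are those of Theorem \ref{t:ate} for the binary exposure $\I(Z=z)$. For a categorical outcome, the sharp bounds on $\P\{Y(z)=y\}$ are those for the binary exposure $\I(Z=z)$ and the binary outcome $\I(Y=y)$.
\item The sharp upper bound on $\psi$ is the supremum of $\sum_z\nu_zV_z(w,e)$ over all $(w,e)$ with at most $2^m-1$ levels, entropy at most $\theta$, and $\sum_uw_ue_z(u)=\pi_z$ for all $z$.
\item When $m$ is part of the input, computing this bound is strongly NP-hard, even for a binary outcome.
\end{enumerate}
\end{theorem}

Part (i) and Theorem \ref{t:closed}(iii) give explicit sharp bounds on all the interventional probabilities considered by \citet{jiang23}. The number $2^m-1$ in part (ii) is the cardinality bound of \citet{kumar}. The next theorem shows that no reduction that preserves the joint distribution of the exposure and the potential outcomes can use fewer levels.

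\begin{theorem}\label{t:tight}
For every $m\ge2$, there is a distribution of $(Z,Y)$, with $Y$ taking $2^m-1$ values, such that every $U$ with $Z\ind Y\mid U$ and $H(U)\le H(Y)$ has at least $2^m-1$ levels.
\end{theorem}

Since $U=Y$ satisfies both conditions, every minimum-entropy confounder that explains these data with no effect on any unit has at least $2^m-1$ levels.

\section{Practical implementation}\label{sec:prac}

\subsection{Choice of the sensitivity parameter}

Equation \eqref{eq:delta} puts $\theta$ on the scale of a prevalence. For example, a condition present in $5\%$ of the population has entropy $0.286$ bits, where one bit equals $\log 2$. The entropies of observed covariates can serve as benchmarks. We also suggest reporting the smallest $\theta$ at which the sharp bounds include zero. When the suspected confounder may have more entropy than the exposure, Assumption \ref{a:ent} alone is uninformative, and a further restriction such as Assumption \ref{a:prop} is needed.

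\subsection{Confidence bounds}

Consider a random sample with a binary exposure. Let $n_z$ and $\widehat G_z$ be the size and the empirical outcome distribution function of group $z$, and let $G_z$ be the true distribution function. Conditionally on the exposures, $\P(\sup|\widehat G_z-G_z|>\varepsilon)\le2\exp(-2n_z\varepsilon^2)$ \citep{massart}. Set $\varepsilon_z=\{\log(6/\eta)/(2n_z)\}^{1/2}$. Compute the bound in Theorem \ref{t:ate} from the distribution functions equal to $(\widehat G_1-\varepsilon_1)_+$ and $\min\{\widehat G_0+\varepsilon_0,1\}$ on $[0,1)$, and take its supremum over an exact $1-\eta/3$ confidence interval for $\pi$.

The function $F$ is nondecreasing in $q_1$ and nonincreasing in $q_0$. By the union bound, the result is at least the sharp upper bound with probability at least $1-\eta$, simultaneously for all $\theta$ and at every sample size.

\section{Illustration}\label{sec:ill}

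Consider a hypothetical study with $\pi=1/2$ and a binary outcome, with risk $0.6$ among the exposed and $0.4$ among the unexposed. Then $\tau_{\obs}=0.2$, and the assumption-free bounds are $[-0.4,0.6]$. For $\delta\le0.2$, Theorem \ref{t:closed}(ii) gives
\[
0.4-0.6\delta-\frac{0.1}{0.5-\delta}\ \le\ \tau\ \le\ -0.1+0.4\delta+\frac{0.15}{0.5-\delta}.
\]
Table \ref{tab} compares these bounds with those obtained by applying the method of \citet{jiang23} to each exposure level.

\begin{table}[h]
\centering
\caption{Bounds on $\tau$ in the hypothetical study.}\label{tab}
\begin{tabular}{cccc}
\toprule
$\delta$ & $\theta$ (bits) & Mutual information bounds & Sharp bounds\\
\midrule
$0.01$ & $0.081$ & $[-0.13,\ 0.49]$ & $[0.190,\ 0.210]$\\
$0.05$ & $0.286$ & $[-0.35,\ 0.60]$ & $[0.148,\ 0.253]$\\
$0.10$ & $0.469$ & $[-0.40,\ 0.60]$ & $[0.090,\ 0.315]$\\
$1/6$ & $0.650$ & $[-0.40,\ 0.60]$ & $[0.000,\ 0.417]$\\
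\bottomrule
\end{tabular}
\end{table}

The mutual information bounds reach zero at $\theta=\log2-h(0.4)$, or $0.029$ bits. The sharp bounds reach zero at $\theta=h(1/6)$, which is about $22$ times larger. At $\delta=0.1$, the existing bounds are no narrower than the assumption-free bounds, whereas the sharp bounds show that the effect is at least $0.09$.

\section{Conclusion}\label{sec:con}

We determined exactly what an entropy bound on an unmeasured confounder implies about the effect of a binary exposure. The worst case has at most three latent classes, and the sharp bounds require only a one-dimensional search. The same reduction handles other restrictions on the distribution of the confounder, bounds on the propensity score, and observed covariates. With a categorical exposure, single interventional means remain easy to bound, but general contrasts are computationally hard.

\newpage
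\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\begin{center}\bf\LARGE Supplementary Material\end{center}

\section{Three useful lemmas}

The first two lemmas allow $Z$ to have $m$ levels, and $e(u)$ denotes the vector $(e_1(u),\dots,e_m(u))$. Lemma \ref{l:spread} combines mean-preserving spreads \citep{rs} with the balancing property of the propensity score \citep{rr}.

\begin{lemma}\label{l:spread}
Suppose that Assumption \ref{a:ign} holds and that every $e(u)$ lies in a convex polytope $K$ of probability vectors. On an extension of the probability space, there is a variable $U'$ with propensity vectors $e'(u)\in K$ such that:
\begin{enumerate}
\item $U'$ has the same distribution as $U$ and satisfies Assumption \ref{a:ign};
\item for each face of $K$ of positive dimension, including $K$ itself, at most one level $u$ has $e'(u)$ in the relative interior of that face;
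\item $U^*=e'(U')$ satisfies Assumption \ref{a:ign}, and its propensity vector is $U^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of pairs $(\kappa,e')$ in which $\kappa(v,u)$ is a joint distribution with both marginals equal to $w$, every $e'(v)$ lies in $K$, and
\begin{equation}\label{eq:garble}
\sum_v\kappa(v,u)\,e'(v)=w_u\,e(u)\quad\text{for all }u.
\end{equation}
The diagonal coupling with $e'=e$ belongs to $\mathcal C$. Since $\kappa(v,u)\le\min\{w_v,w_u\}$, dominated convergence shows that $\mathcal C$ is closed, and hence compact, under pointwise convergence. It also shows that $\Phi=\sum_vw_v\|e'(v)\|^2$ is continuous. Let $(\kappa,e')$ maximize $\Phi$ over $\mathcal C$.

We first prove (ii). Suppose that two distinct levels $a$ and $b$ have vectors in the relative interior of the same face of positive dimension. Let $\bar x$ be the average of the two vectors, with weights proportional to $w_a$ and $w_b$. We can write
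\[
e'(a)=\bar x+sd/w_a,\qquad e'(b)=\bar x-sd/w_b,
\]
where $s\ge0$ and $d\ne0$ is parallel to the face. Define $e''$ by replacing $s$ with some $t>s$, leaving the other levels unchanged. For $t$ close to $s$, both new vectors lie in $K$.

Let $L$ be the Markov kernel that fixes every level other than $a$ and $b$. From $a$ or $b$, it stays in place with probability $s/t$, and otherwise draws from $w$ conditioned on $\{a,b\}$. Then $L$ preserves $w$, and $\sum_yL(v,y)e''(y)=e'(v)$ for all $v$. Hence $(\kappa'',e'')\in\mathcal C$, where $\kappa''(y,u)=\sum_vL(v,y)\kappa(v,u)$. But $\Phi$ has increased by $(t^2-s^2)\|d\|^2(1/w_a+1/w_b)>0$, a contradiction.

We then construct $U'$. Given $Z=z$, $U=u$ and the potential outcomes, let $U'=v$ with probability $\kappa(v,u)e'_z(v)/\{w_ue_z(u)\}$. By \eqref{eq:garble}, these probabilities sum to one, and $\kappa(v,u)e_z'(v)=0$ whenever $e_z(u)=0$. By Assumption \ref{a:ign}, for all exposure levels $x,z$ and measurable sets $B$,
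\[
\P\{U'=v,\ Z=z,\ Y(x)\in B\}=e'_z(v)\sum_u\kappa(v,u)\,\P\{Y(x)\in B\mid U=u\}.
\]
Thus $U'$ has distribution $w$ and propensity vectors $e'$, and $Z\ind Y(x)\mid U'$. This proves (i). Summing the display over the levels $v$ with a common value of $e'(v)$ proves (iii).
\end{proof}

The next lemma is a rearrangement argument of the kind used by \citet{copas} and \citet{dorn}.

\begin{lemma}\label{l:sort}
Fix finitely many levels with probabilities $w_u$ and propensity vectors $e(u)$, such that $\sum_uw_ue_z(u)=\pi_z$ for all $z$. Under Assumption \ref{a:ign}, $\mu_z\le V_z(w,e)$, with $V_z$ defined in \eqref{eq:V}. One distribution that satisfies Assumption \ref{a:ign} and reproduces the observed data attains equality for all $z$.
\end{lemma}

\begin{proof}
Fix $z$. A level with $e_z(u)=0$ contributes at most $w_u$ to $\mu_z$. Number the other levels $1,\dots,k$ in the order of their intervals. Put $c_u=1/e_z(u)$ and $c_0=0$, so that $c_0\le c_1\le\dots\le c_k$. By Assumption \ref{a:ign} and summation by parts, these levels contribute
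\[
\sum_{u=1}^kc_u\,\E\{Y\I(Z=z,U=u)\}=\sum_{j=1}^k(c_j-c_{j-1})\,\E\{Y\I(Z=z,\ j\le U\le k)\}.
\]
The event in the $j$th term is a subset of $\{Z=z\}$. Its probability is the length of $I_{zj}\cup\dots\cup I_{zk}$, which is the right end of $[0,\pi_z]$. The expectation is therefore at most the integral of $q_z$ over this union. Reversing the summation by parts bounds the total by $\sum_{u=1}^kc_u\int_{I_{zu}}q_z=\sum_{u=1}^kw_uM_z[I_{zu}]$.

For equality, draw $U$ from $w$. Given $U=u$, independently draw $Z$ from $e(u)$ and, for each $z$, a uniform variable $S_z$ on $I_{zu}$. Set $Y(z)=q_z(S_z)$, or $Y(z)=1$ if $I_{zu}$ has length zero. Then $\mu_z=V_z(w,e)$, and $\P(Y\in B,Z=z)=\int_0^{\pi_z}\I\{q_z(s)\in B\}\,ds$, as required.
\end{proof}

Lemma \ref{l:sort} may be applied after replacing $Y(z)$ by $1-Y(z)$ for any chosen exposure levels. For a binary exposure, it thus gives an upper bound on $\mu_1$ and a lower bound on $\mu_0$ that are attained together.

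\begin{lemma}\label{l:curve}
If $\theta<h(\pi)$, then $\delta<\min\{\pi,1-\pi\}$ and $\mathcal D_\theta=\{(\alpha,\beta):0\le\alpha\le\delta,\ 0\le\beta\le g(\alpha)\}$. The function $g$ is a convex, decreasing bijection of $[0,\delta]$, and is its own inverse.
\end{lemma}

\begin{proof}
The first claim follows from $h(\delta)=\theta<h(\pi)$. Let $(\alpha,\beta)\in\mathcal D_\theta$, and let $x$ be the largest of $\alpha$, $\beta$ and $1-\alpha-\beta$. Then $\log(1/x)\le\theta<\log2$, so $x>1/2$. Also $h(x)\le\theta$, so $x\ge1-\delta>\max\{\pi,1-\pi\}$. Hence $x=1-\alpha-\beta$ and $\alpha+\beta\le\delta$.

On the triangle $\alpha+\beta\le\delta$, the function $h$ is symmetric and strictly increasing in each argument, and $h(\alpha,0)\le\theta\le h(\alpha,\delta-\alpha)$. Thus $g$ is well defined, decreasing and its own inverse, and $\mathcal D_\theta$ has the stated form. The set $\{g(\alpha)\le\beta\le\delta-\alpha\}$ is the part of the triangle where the concave function $h$ is at least $\theta$. It is convex, so $g$ is convex.
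\end{proof}

\section{Proofs of theorems and propositions}

\subsection{Proofs of Proposition \ref{p:three} and Theorem \ref{t:set}}

\begin{proof}[Proof of Proposition \ref{p:three}]
Apply Lemma \ref{l:spread}, identifying $K$ with the interval $[0,1]$ of propensity scores.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:set}]
Since $\int p_z\,dP_z=\pi$, we have $r\gamma(r)\le\pi$ and $(1-r)\gamma(r)\le1-\pi$, and hence $\gamma(r)\le1$. The function $\phi_r(x)=h(\pi-rx,\,1-\pi-(1-r)x)$ is therefore well defined on $[0,\gamma(r)]$. It is concave, and $\phi_r(0)=h(\pi)$.

We first prove necessity. Take $U^*$ from Proposition \ref{p:three}. If it has no mixed class, then $\theta\ge H(U^*)=h(\pi)\ge\theta^*$. Otherwise, let the mixed class have probability $x$ and propensity score $r$, and let $R_z$ be the distribution of $Y(z)$ in that class. By Assumption \ref{a:ign},
\begin{equation}\label{eq:R}
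xr\,dR_z\le p_z\,dP_z,\qquad x(1-r)\,dR_z\le(1-p_z)\,dP_z\qquad(z=0,1).
\end{equation}
These inequalities give $x\le\gamma(r)$. By concavity,
\[
\theta\ge H(U^*)=\phi_r(x)\ge\min\{\phi_r(0),\phi_r(\gamma(r))\}\ge\theta^*.
\]

We then prove sufficiency. If $\theta\ge h(\pi)$, take $U=Z$, and draw $Y(0)$ and $Y(1)$ given $Z$ from the conditional distributions determined by $(P_z,p_z)$. Now suppose that $\theta^*\le\theta<h(\pi)$. The function $r\mapsto\phi_r(\gamma(r))$ is continuous on $(0,1)$. Its lower limit at either endpoint is at least $h(\pi)$, because $h(\alpha,\beta)\ge\max\{h(\alpha),h(\beta)\}$. Its infimum $\theta^*$ is therefore attained at some $r$, and $x=\gamma(r)>0$.

Let $R_z$ be the probability measure proportional to $\min\{p_z/r,(1-p_z)/(1-r)\}\,dP_z$. Then \eqref{eq:R} holds. Let $U$ have exposed, unexposed and mixed classes with probabilities $\alpha=\pi-rx$, $\beta=1-\pi-(1-r)x$ and $x$, and propensity scores $1$, $0$ and $r$. Given $U$, draw $Z$, $Y(0)$ and $Y(1)$ independently, with $Y(z)$ distributed as
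\[
\frac{p_z\,dP_z-xr\,dR_z}{\alpha},\qquad\frac{(1-p_z)\,dP_z-x(1-r)\,dR_z}{\beta},\qquad dR_z
\]
in the three classes, omitting any class of probability zero. Then $Y(z)$ has distribution $P_z$ and $\P\{Z=1\mid Y(z)\}=p_z(Y(z))$. Hence the observed data are reproduced, and $H(U)=\theta^*\le\theta$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:ate} and \ref{t:comb}}

\begin{proof}[Proof of Theorem \ref{t:comb}]
Apply Lemma \ref{l:spread} with $K=[\lo,\ue]$. Let $S$ and $T$ be the sets of levels of $U'$ with scores $\ue$ and $\lo$, and let $\alpha$ and $\beta$ be their probabilities. At most one level lies outside $S\cup T$. Since
\[
\alpha\ue+(1-\alpha)\lo\le\pi\le\beta\lo+(1-\beta)\ue,
\]
we have $\alpha\le\rho$ and $\beta\le1-\rho$. Thus $(\alpha,\beta)\in\mathcal D(\mathcal W)$. Applying Lemma \ref{l:sort} to $U^*$, $Y(1)$ and $1-Y(0)$ gives $\tau\le\widetilde F(\alpha,\beta)$.

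Conversely, let $(\alpha,\beta)\in\mathcal D(\mathcal W)$ arise from $w$, $S$ and $T$. Give the levels in $S$ score $\ue$ and the levels in $T$ score $\lo$. Give the remaining level, if there is one, the score
\[
\frac{(\rho-\alpha)\ue+(1-\rho-\beta)\lo}{1-\alpha-\beta}\in[\lo,\ue].
\]
The average score is $\rho\ue+(1-\rho)\lo=\pi$. Lemma \ref{l:sort}, applied to these three groups, gives a distribution with $\tau=\widetilde F(\alpha,\beta)$. Draw the level within each group in proportion to $w$, independently of the other variables given the group. The resulting confounder satisfies Assumptions \ref{a:ign}, \ref{a:W} and \ref{a:prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ate}]
In the preceding proof, take $(\lo,\ue)=(0,1)$, and let $\mathcal W$ contain all distributions with entropy at most $\theta$. Then $\mathcal D(\mathcal W)=\mathcal D_\theta$, and the two bounds from Lemma \ref{l:sort} are those in \eqref{eq:mu}. The sharp bounds are thus the suprema of $F$ and $\umu_1$ over $\mathcal D_\theta$. Both functions are nondecreasing in each argument. If $\theta\ge h(\pi)$, then $(\pi,1-\pi)\in\mathcal D_\theta$ is optimal. Otherwise, Lemma \ref{l:curve} allows us to take $\beta=g(\alpha)$, and the maximum is attained by continuity.
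\end{proof}

\subsection{Proofs of Theorem \ref{t:closed} and Proposition \ref{p:comp}}

\begin{proof}[Proof of Theorem \ref{t:closed}]
The lines $\alpha=\P(Z=1,Y<y)$ and $\beta=\P(Z=0,Y>y)$ include the two axes, and divide $[0,\delta]^2$ into finitely many closed rectangles. Write $t=\pi-\alpha>0$ and $s=1-\pi-\beta>0$. In the interior of each rectangle, $q_1(\alpha)$ and $q_0(s)$ are constants, say $y_1$ and $y_0$. Quantile functions are nondecreasing, so on that rectangle $m_1(\alpha)=y_1+a/t$ and $m_0(\beta)=y_0-b/s$ for constants $a,b\ge0$. Hence
\[
F(\alpha,\beta)=\text{an affine function}+a\,\frac st+b\,\frac ts .
\]
Along a segment of negative slope, $s+kt=c$ for constants $k,c>0$. There $s/t=c/t-k$ and $t/s=(c/s-1)/k$ are convex. So $F$ is convex along every such segment within a rectangle.

The lines divide the graph of $g$ into arcs, each contained in one rectangle. Since $g$ is convex and decreasing, each arc lies below its chord, and the chord has negative slope. Since $F$ is nondecreasing in $\beta$, its value at a point of the arc is at most its value at the point of the chord above it. By convexity, this is at most its value at one of the two endpoints. This proves (i).

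For a binary outcome, $m_1(\alpha)=1-(\pi_{10}-\alpha)_+/t$ and $m_0(\beta)=(\pi_{01}-\beta)_+/s$. Substituting in \eqref{eq:mu} gives (ii). It also gives $\umu_1=1-\pi_{10}-s(\pi_{10}-\alpha)_+/t$. If $\pi_{10}\le\delta$, the point $(\delta,0)$ attains the largest possible value, $1-\pi_{10}$. Otherwise, the chord argument applies to $\umu_1$ on the whole graph of $g$, and leaves only $(\delta,0)$ and $(0,\delta)$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:comp}]
We first prove (i). If $\theta\ge h(\pi)$, the right side is at least one. The claim then holds because the assumption-free interval has length one and contains $\tau_{\obs}$. Let $\theta<h(\pi)$. From \eqref{eq:mu},
\begin{align*}
F(\alpha,\beta)-\tau_{\obs}={}&\beta\{1-m_1(0)\}+(1-\pi-\beta)\{m_1(\alpha)-m_1(0)\}\\
&+\alpha m_0(0)+(\pi-\alpha)\{m_0(0)-m_0(\beta)\}.
\end{align*}
Because $Y\in[0,1]$, we have $m_1(\alpha)-m_1(0)\le\alpha/\pi$ and $m_0(0)-m_0(\beta)\le\beta/(1-\pi)$. The display is therefore at most $\alpha/\pi+\beta/(1-\pi)$. Since $\alpha+\beta\le\delta$ on $\mathcal D_\theta$, this bounds $\tau-\tau_{\obs}$ as claimed. Replacing $Y$ by $1-Y$ bounds $\tau_{\obs}-\tau$. For $\pi\le1/2$, equality holds at $(\delta,0)$ when $\pi_{10}=\delta$ and $\pi_{00}=0$. For $\pi>1/2$, exchange the exposure labels.

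We then prove (ii). Let $v=\P\{Y(1)=1\mid Z=0\}$. Then $\mu_1=\pi p+(1-\pi)v$, and the mutual information is
\[
i(v)=h\{\pi p+(1-\pi)v\}-\pi h(p)-(1-\pi)h(v).
\]
If $\mu_1^{\mathrm{sharp}}<1-\pi_{10}$, then $\theta<h(\pi)$, and $v<1$ in a distribution that attains the sharp bound. In that distribution, $i(v)\le I(Z;U)\le H(U)\le\theta$. If $i(v)=\theta>0$, then $U$ is a nonconstant function of $Z$, so $\theta=h(\pi)$, a contradiction. Hence $i(v)<\theta$, and the relaxed constraint allows a larger $v$.

The first expansion follows from Theorem \ref{t:closed}(iii) and $\delta\sim\theta/\log(1/\theta)$. The second follows because $i$ is convex, $i(p)=i'(p)=0$, and $i''(p)=\pi(1-\pi)/\{p(1-p)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:cov}}

\begin{proof}
We first reduce the supremum to a countable one. The function $F_c$ is continuous where $\alpha<\pi(c)$ and $\beta<1-\pi(c)$. If $\alpha=\pi(c)$ or $\beta=1-\pi(c)$, then
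\begin{equation}\label{eq:edge}
F_c(\alpha,\beta)=F_c(\pi(c),1-\pi(c)),\qquad h(\alpha,\beta)\ge h(\pi(c),1-\pi(c)).
\end{equation}
Let $(x_j,y_j)$, $j\ge1$, enumerate $(1,1)$ and the rational points of $[0,1)^2$. Let $f_j(c)$ and $h_j(c)$ be the values of $F_c$ and $h$ at $(x_j\pi(c),\,y_j\{1-\pi(c)\})$. These functions are measurable and uniformly bounded, and $\Psi_\lambda=\sup_j(f_j-\lambda h_j)$.

Proposition \ref{p:three} and Lemma \ref{l:sort}, applied given $C=c$, show that
\[
\E\{Y(1)-Y(0)\mid C=c\}\le\Psi_\lambda(c)+\lambda H(U\mid C=c)
\]
for almost every $c$. Taking expectations proves that the bound is valid.

We next prove sharpness. For any measurable rule $j(c)$, carry out the construction of Lemma \ref{l:sort} given $C=c$. It reproduces the observed data, satisfies the conditional independence in Assumption \ref{a:cov}, and has
\[
\big(H(U\mid C),\ \tau\big)=\big(\E\,h_{j(C)}(C),\ \E\,f_{j(C)}(C)\big).
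\]
Lyapunov's convexity theorem states that the range of an atomless finite-dimensional vector measure is convex. By switching between two rules on a suitable set of covariate values, we can therefore attain any convex combination of their pairs. Let $T(x)$ be the supremum of the second coordinate over rules whose first coordinate is at most $x$. Then $T$ is finite, nondecreasing and concave on $[0,\infty)$, so it has a supergradient $\lambda\ge0$ at $\theta>0$. Every rule satisfies
\[
\E\{f_{j(C)}(C)-\lambda h_{j(C)}(C)\}\le T(\theta)-\lambda\theta .
\]
Let $j(c)$ be the first index that comes within $\varepsilon$ of $\Psi_\lambda(c)$, and let $\varepsilon\to0$. This gives $\lambda\theta+\E\{\Psi_\lambda(C)\}\le T(\theta)$, which proves sharpness.

Finally, let $Y$ be binary, and suppress $c$. The function $m_1$ is convex on $[0,\pi_{10}]$ and constant on $[\pi_{10},\pi]$. For fixed $\beta$, the function $F-\lambda h$ is therefore convex in $\alpha$ on both intervals, and we may take $\alpha\in\{0,\pi_{10},\pi\}$. Similarly, we may then take $\beta\in\{0,\pi_{01},1-\pi\}$. By \eqref{eq:edge}, five of these nine points suffice.
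\end{proof}

\subsection{Proofs of Theorems \ref{t:cat} and \ref{t:tight}}

\begin{proof}[Proof of Theorem \ref{t:cat}]
For (i), the bounds are valid because $\I(Z=z)\ind Y(z)\mid U$, and because $\umu_1$ does not involve the outcomes of unexposed units. Conversely, take a distribution of $(\I(Z=z),Y(z),U)$ that attains a bound. When $Z\ne z$, draw $Z$ from its observed distribution given $Z\ne z$, using independent randomness. For $x\ne z$, draw $Y(x)$ from the observed distribution of $Y$ given $Z=x$, independently of everything else. This reproduces the data with the same $U$. For the indicator outcome, set $Y(z)=y$ when the indicator equals one. Otherwise, draw $Y(z)$ independently from the observed distribution of $Y$ given $Z=z$ and $Y\ne y$, or take any value other than $y$ if this event has probability zero.

For (ii), apply Lemma \ref{l:spread} with $K$ equal to the probability simplex, which has $2^m-1$ nonempty faces. Then $U^*$ has at most $2^m-1$ levels and $H(U^*)\le H(U)$. Lemma \ref{l:sort} gives both validity and sharpness.

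For (iii), deciding whether given positive integers can be divided into $k$ groups with equal sums is strongly NP-hard, since this problem contains 3-Partition \citep{garey}. Normalize the integers to obtain $\pi_1,\dots,\pi_m$. Let $\nu_z=\pi_z$ and $\theta=\log k$, and let every observed outcome be $0$. Write $S_u=\{z:e_z(u)>0\}$. Since $\P(Z\in S_u)\ge w_u$, Jensen's inequality gives
\[
\sum_z\nu_zV_z(w,e)=1-\sum_uw_u\P(Z\in S_u)\le1-\sum_uw_u^2\le1-\exp\{-H(U)\}\le1-\frac1k .
\]
The left side is an upper semicontinuous function of the table $\P(U=u,Z=z)$. The feasible tables with $2^m-1$ rows form a compact set, so the supremum in (ii) is attained. Equality throughout requires $w$ to be uniform on $k$ levels, with $\P(Z\in S_u)=1/k$ for each. The sets $S_u$ cover all exposure levels, so they then form a partition into $k$ groups of equal probability. Conversely, the group label of such a partition attains equality. Hence the sharp bound equals $1-1/k$ if and only if the partition exists.
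\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tight}]
Let $N=2^m-1$, and list the nonempty subsets $S_1,\dots,S_N$ of $\{1,\dots,m\}$ in nonincreasing order of size. Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
\frac1m\Big(\frac{1-\varepsilon}{9}-\varepsilon\Big)>\frac{h(\varepsilon)}{1-\varepsilon}.
\end{equation}
Label the values of $Y$ by $1,\dots,N$. Let $r_j=\P(Y\ge j)=\varepsilon^{j-1}$ and $v_j=\P(Y=j)$. Given $Y=j$, let $Z$ be uniform on $S_j$.

Suppose that $Z\ind Y\mid U$ and $H(U)\le H(Y)$. Define $J$, a function of $U$, so that $S_J$ is the support of $Z$ given $U$. Conditional independence gives $S_J\subseteq S_Y$, and hence $J\ge Y$, almost surely. We show that $J=Y$ almost surely, which implies that $U$ has at least $N$ levels.

Let $k$ be the smallest index with $\P(J>k)>v_k/9$. Such an index must be less than $N$. If there is none, set $k=N$. Let $A=\{Y<k,\ J\ne Y\}$ and $a_u=\P(U=u,A^c)$. Then
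\[
H(U)-H(Y)=\E\Big(\I_A\log\frac{v_Y}{w_U}\Big)+\E\Big(\I_{A^c}\log\frac{a_U}{w_U}\Big)+\E\Big(\I_{A^c}\log\frac{v_Y}{a_U}\Big).
\]
We bound the three terms in turn.
\begin{enumerate}[label=(\alph*)]
\item On $A\cap\{Y=j\}$, we have $w_U\le\P(J>j)\le v_j/9$. The first term is thus at least $2\P(A)$.
\item The second term is $\sum_ua_u\log(a_u/w_u)\ge\sum_u(a_u-w_u)=-\P(A)$.
\item The event $A^c$ is the union of $\{J=Y<k\}$ and $\{Y\ge k\}$. No level of $U$ occurs in both, because $J\ge k$ on the latter. On the former, $a_U\le v_Y$. For levels $u$ that occur in the latter, $a_u=\P(U=u,Y\ge k)$. The third term is thus at least $r_k\{H(U\mid Y\ge k)-H(Y\mid Y\ge k)\}$.
\end{enumerate}
Consequently,
\begin{equation}\label{eq:key}
0\ge\P(A)+r_kH(U\mid Y\ge k)-r_kH(Y\mid Y\ge k).
\end{equation}

Suppose that $k<N$. Given $Y=k$, the variable $Z$ is uniform on $S_k$. Conditioning further on a level of $U$ with $J\ne k$ removes at least one point from its support, which lowers its entropy by at least $1/m$. Hence
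\[
r_kH(U\mid Y\ge k)\ge v_kH(U\mid Y=k)\ge v_kI(U;Z\mid Y=k)\ge\P(Y=k,J\ne k)/m .
\]
By the choice of $k$,
\[
\P(A)+\P(Y=k,J\ne k)\ge\P(J>k)-\P(Y>k)>r_k\Big(\frac{1-\varepsilon}9-\varepsilon\Big).
\]
The chain rule gives $H(Y\mid Y\ge k)\le h(\varepsilon)/(1-\varepsilon)$. By \eqref{eq:eps}, the right side of \eqref{eq:key} is then positive, a contradiction.

Therefore $k=N$. In that case $H(Y\mid Y\ge k)=0$, and \eqref{eq:key} gives $\P(A)=0$. Since $J=N$ whenever $Y=N$, we conclude that $J=Y$ almost surely.
\end{proof}

\end{document}
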